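\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defi}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal D}
\newcommand{\cc}{\mathsf c}
\newcommand{\sn}{\mathsf s}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arcosh}{arcosh}

\begin{document}

\title{Optimal Agmon metrics for quantum graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harrell and Maltsev showed that eigenfunctions of an infinite quantum graph
decay at least at the rate given by the classical action. We replace the
action by a metric computed from the transfer matrices of the edges, which is
strictly longer on every edge where the potential is not constant. There is
one such metric for each $L^p$, including $L^1$. The resulting estimates hold
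on all graphs without loss in the exponent, and the edge lengths are optimal.
For an individual graph and any energy below the essential spectrum, we compute
the maximum of all Agmon metrics in closed form and show that it gives the true
pointwise decay. We also prove a converse of Agmon's $L^2$ estimate, and we
sharpen the known bounds along paths, for averages, and on trees.
\end{abstract}

\keywords{Quantum graph, Agmon metric, transfer matrix, Green function}

\maketitle

\section{Introduction}

This article asks for the best decay estimates satisfied by square-integrable
solutions of
\begin{equation}\label{EVP}
H\psi:=-\psi''+V\psi=E\psi
\end{equation}
outside a compact part of an infinite metric graph $\Gamma$. We consider both
estimates that hold however the edges are connected and estimates adapted to
a given graph.

Throughout, $\Gamma$ is connected and has infinitely many edges, each of finite
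length, and a bounded set meets only finitely many edges. Half-lines are
included by subdividing them. No uniform bound on degrees or edge lengths is
assumed unless stated. The potential $V$ is real, locally integrable and
bounded below, all functions are real, and we write $q:=V-E$. Functions in
$H^1(\Gamma)$ are continuous at the vertices. The operator $H-E$ is defined by
the closed form
\[
Q(f,g)=\int_\Gamma (f'g'+qfg),\qquad Q[f]=Q(f,f),
\]
on $\D=\{f\in H^1(\Gamma):\int|V|f^2<\infty\}$. This corresponds to Kirchhoff
conditions: the outgoing derivatives $f_e'(v)$ at a vertex $v$ sum to zero
\cite{BeKu}.

Fix a finite connected subgraph $K$ containing a root vertex $0$. Let
$\Gamma_0$ be the union of the closed edges not in $K$, and let
$\partial K=K\cap\Gamma_0$. Following \cite{HM1}, an
\textbf{exterior eigenfunction} is a continuous $\psi\in L^2(\Gamma_0)$ that
solves \eqref{EVP} on the edges of $\Gamma_0$ and satisfies the Kirchhoff
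condition at the vertices outside $K$. The \textbf{classical action}
$\rho_a(x;E)$ is the infimum of $\int (V-E)_+^{1/2}$ over paths from $K$ to $x$.

The general theorem of Harrell and Maltsev \cite[Theorem 1.1]{HM1} assumes that
$V$ is continuous and that the edge lengths are bounded below. It states that
\begin{equation}\label{HM}
e^{\rho_a(\cdot\,;E+\delta)}\psi\in H^1\cap L^\infty
\qquad\text{for }0<\delta<\liminf (V-E).
\end{equation}
(The shift is printed there as $E-\delta$, but the condition imposed on the
multiplier shows that $(V-E-\delta)^{1/2}$ is the intended density.) In
\cite[Theorem 3.1]{HM2} they removed $\delta$ from the pointwise bound, at the
price of a factor equal to the square root of the Euclidean distance. Akduman
and Pankov \cite{AP} bounded the decay rate in terms of the distance from $E$
to the essential spectrum. On discrete graphs, Keller and Pogorzelski \cite{KP}
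derived Agmon estimates from Hardy inequalities, Steinerberger \cite{St} gave
an explicit pointwise estimate, and Hua and Lu \cite{HL}, extending work of Li
and Wang on manifolds, proved sharp $\ell^2$ estimates on annuli in terms of
the bottom of the spectrum.

The rate in \eqref{HM} is attained for a constant potential on a half-line.
Our first result shows that it can be improved on every edge where $V$ is not
constant.

\begin{defi}\label{d:theta}
Let $I=[0,\ell]$ be an oriented edge, or part of one, on which $q\ge0$. Let
$\cc,\sn$ solve $f''=qf$ with $\cc(0)=\sn'(0)=1$ and $\cc'(0)=\sn(0)=0$. Put
$c=\cc(\ell)$, $s=\sn(\ell)$, $d=\sn'(\ell)$. For $1\le p<\infty$ the
\textbf{$p$-length} $\theta_p(I)$ is given by
\[
e^{-p\theta_p(I)}=\sup_{0<\lambda<1/d}\Lambda_p(\lambda),\qquad
\Lambda_p(\lambda):=\lambda^{p-1}\,\frac{1-d\lambda}{c-\lambda}.
\]
For a path $P$ made of whole edges, possibly followed by an initial part of one
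more edge, $\theta_p(P)$ is the sum of the $p$-lengths of these pieces. We let
$\rho_p(x)=\rho_p(x;E)$ be the infimum of $\theta_p(P)$ over such paths in
$\Gamma_0$ from $\partial K$ to $x$.
\end{defi}

For $p\ne2$ the $p$-length may depend on the orientation. We shall see in
Lemma \ref{l:theta} that
\begin{equation}\label{thetas}
\theta_1(I)=\log c,\qquad \theta_2(I)=\arcosh\sqrt{cd},\qquad
\theta_p(I)\ge\frac{2\sqrt{p-1}}{p}\int_I\sqrt q,
\end{equation}
and that $\theta_2(I)>\int_I\sqrt q$ unless $q$ is constant on $I$. In
particular $\rho_2\ge\rho_a$. The ratio of the two can be arbitrarily large
(Section \ref{s:barrier}).

\begin{thm}\label{t:main}
Suppose that $q\ge0$ on $\Gamma_0$, and let $\psi$ be an exterior
eigenfunction.
\begin{enumerate}
\item[(a)] For all $1\le p<\infty$ and $t\ge0$,
\begin{equation}\label{tail}
\int_{\{\rho_p\ge t,\ \psi\neq0\}}
\Big(q|\psi|^p+(p-1)|\psi|^{p-2}\psi'^2\Big)\le A_p\,e^{-pt},
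\end{equation}
where $A_p=\sum_{v\in\partial K}\sum_{e\sim v,\,e\subset\Gamma_0}
|\psi(v)|^{p-1}|\psi_e'(v)|$.
\item[(b)] If $q\ge k^2>0$ on $\Gamma_0$, then for $0<\delta<k^2$,
\[
e^{\rho_2(\cdot\,;E)}\psi\in L^\infty(\Gamma_0),\qquad
e^{\rho_2(\cdot\,;E+\delta)}\psi\in L^2(\Gamma_0).
\]
If $V$ is bounded, the second function belongs to $H^1(\Gamma_0)$.
\end{enumerate}
\end{thm}

The pointwise bound thus holds with a longer metric than in \cite{HM1,HM2},
and with neither $\delta$ nor a growing prefactor. The case $p=1$ of (a) also
deserves mention. It was observed in \cite{HM1} that the exterior eigenfunction
of a regular tree is integrable. By \eqref{tail}, this is so on every graph
with $q\ge k^2>0$. If moreover all edges have length at least $\ell_{\min}$,
then the bound $\theta_1(I)\ge\log\cosh(k|I|)$ and the convexity of
$\log\cosh$ give
\[
\int_{\dist(K,x)\ge R}|\psi|\le C\,(\cosh k\ell_{\min})^{-R/\ell_{\min}},
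\]
however fast the graph grows.

The $p$-lengths are optimal for every choice of the potential on an edge. We
write $\bar I$ for $I$ with its orientation reversed.

\begin{thm}\label{t:sharp}
Let $1\le p\le2$ and let $I$ be any interval with a potential $q\ge k^2>0$.
There are integers $N_n\ge1$ with the following property. Join vertices $v_n$
and $v_{n+1}$, $n\ge0$, by $N_n$ copies of $I$ for even $n$ and of $\bar I$ for
odd $n$, and let $K=\{v_0\}$. Then there is a positive exterior eigenfunction
such that
\[
\int_{\{\rho_p\ge t\}}\psi^p\ge C^{-1}e^{-pt}\qquad\text{for all }t\ge0.
\]
For $p=2$ one can take $N_n=1$, and then also
$\psi(v_n)\ge C^{-1}e^{-\rho_2(v_n)}$.
\end{thm}

Suppose that some rule assigns a length $\omega(I)\ge0$ to each oriented edge
with its potential, and that the resulting distance gives an $L^p$ tail bound
$O(e^{-pt})$ on all graphs. Theorem \ref{t:sharp} forces
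$\omega(I)+\omega(\bar I)\le\theta_p(I)+\theta_p(\bar I)$ when $p\le2$. For
$p>2$ and for pointwise bounds, its last assertion forces
$\omega(I)+\omega(\bar I)\le2\theta_2(I)$. This is attained as well, since (a)
and (b) together give $\int_{\{\rho_2\ge t\}}|\psi|^p\le Ce^{-pt}$ for $p>2$.

A particular graph may of course impose faster decay. To describe it we drop
the condition $V\ge E$ and assume only that $E<\inf\sigma_{\rm ess}(H)$. After
enlarging $K$ and raising $V$ on $K$, which does not change the equation near
infinity, we may then assume (Lemma \ref{l:raise}) that for some $k>0$
\begin{equation}\label{pos}
Q[f]\ge k^2\|f\|_2^2\qquad(f\in\D).
\end{equation}
Let $G(x,y)$ be the Green function of $H-E$. As in Agmon's general theory
\cite{Agm}, each Hardy inequality for $Q$ defines a metric.

\begin{defi}
A Borel function $\kappa\ge0$ is an \textbf{Agmon density} if
$\int\kappa^2f^2\le Q[f]$ for all $f\in\D$. Its \textbf{Agmon metric}
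$D_\kappa(x,y)$ is the infimum of $\int_P\kappa$ over paths $P$ from $x$ to $y$.
\end{defi}

The next theorem shows that these metrics, taken together, determine the decay
exactly.

\begin{thm}\label{t:exact}
Assume \eqref{pos}.
\begin{enumerate}
\item[(a)] For all $x,y\in\Gamma$, the maximum over Agmon densities is
attained, and
\begin{equation}\label{minmax}
\max_\kappa D_\kappa(x,y)=\Theta(x,y):=
\arcosh\frac{\sqrt{G(x,x)G(y,y)}}{G(x,y)}.
\end{equation}
\item[(b)] The function $G(x,x)$ is bounded, and every exterior eigenfunction
satisfies
\[
|\psi(x)|\le C\sqrt{G(x,x)}\;e^{-\Theta(0,x)}.
\]
If $\psi>0$ on $\Gamma_0$, for instance if $\psi=G(0,\cdot)$, the reverse
inequality holds with another positive constant.
\item[(c)] Suppose that $V$ and the degrees are bounded and that the edge
lengths are bounded below. Let $r$ be a real function on the vertices. If
$\sum_{v\in\Gamma_0} e^{2r(v)}\psi(v)^2<\infty$ for every exterior
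eigenfunction, then there are a single Agmon density $\kappa$ and a constant
$C$ with
\begin{equation}\label{dom}
r(v)\le D_\kappa(0,v)+C\qquad\text{for all }v.
\end{equation}
Conversely, \eqref{dom} implies
$\sum_{v\in\Gamma_0} e^{2(1-\epsilon)r(v)}\psi(v)^2<\infty$ for all such $\psi$
and all $0<\epsilon<1$.
\end{enumerate}
\end{thm}

In (b) one may use a different density for each point $x$. On a tree this
gives an explicit gain from branching, which requires no regularity of the tree
and no information about $\psi$.

\begin{cor}\label{c:tree}
Let $q\ge k^2>0$ on $\Gamma_0$. Suppose that each point outside $K$ is joined
to $K$ by a unique simple path meeting $K$ only at its initial point, and that
no vertex outside $K$ has degree one. Put $\alpha_v=k(\deg v-2)/2$ for
$v\notin K$ and $\alpha_v=0$ for $v\in K$. For an edge $e$ from $u$ to $v$ put
\[
\hat\theta(e)=\arcosh\sqrt{(c+\alpha_us)(d+\alpha_vs)}.
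\]
Then every exterior eigenfunction satisfies
$|\psi(x)|\le C\exp\big(-\sum_e\hat\theta(e)\big)$ at the vertices $x\notin K$,
where the sum runs over the path from $K$ to $x$.
\end{cor}

Harrell and Maltsev accounted for branching in two other ways, by following a
path and by averaging. Both estimates improve when $p$ is allowed to vary.

\begin{thm}\label{t:path}
Let $P$ be a path whose edges have length at least $\ell_{\min}>0$ and on which
$q\ge k^2>0$. Let $\psi$ be continuous on $P$ and solve \eqref{EVP}, with
$\psi>0>\psi'$, on each closed edge of $P$. Let $\gamma_v$ be the ratio of the
outgoing to the incoming derivative of $\psi$ along $P$ at $v$. For $x$ interior
to an edge, let $P_x$ be the part of $P$ up to $x$, let
$h=\sum\log(1/\gamma_v)$, summed over the interior vertices of $P_x$, and let
$a=\int_{P_x}\sqrt q$. Then, with $C$ independent of $x$,
\begin{equation}\label{path}
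\psi(x)\le C\inf_{p\ge1}e^{-h/p-\theta_p(P_x)}
\le C\exp\bigg(-\frac h2-\sqrt{\frac{h^2}4+a^2}\,\bigg).
\end{equation}
\end{thm}

The pointwise bound of \cite[Theorem 1.2]{HM1} has the smaller exponent
$h/2+\int_{P_x}\sqrt{q-\delta}$. The first bound in \eqref{path} gives the
exact rate on every equilateral regular tree with constant potential (Section
\ref{s:regtree}).

\begin{cor}\label{c:ave}
Let $q\ge k^2>0$ on $\Gamma_0$ and let $\psi$ be an exterior eigenfunction.
There is a constant $C$ such that, for every $B\subset\Gamma_0$ of finite
positive measure, with $h=\log|B|$ and $a=\inf_B\rho_a(\cdot\,;E)$,
\[
\frac1{|B|}\int_B|\psi|\le
C\exp\bigg(-\frac h2-\sqrt{\frac{h^2}4+a^2}\,\bigg).
\]
\end{cor}

This is a counterpart, for arbitrary graphs, of \cite[Theorem 1.3]{HM1}. That
theorem treats spherical averages on regular braided graphs, with an exponent
corresponding to $h/2+a$.

Several ingredients are known. Testing an equation against $|\psi|^{p-2}\psi$ is
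a standard device, and the constant $2\sqrt{p-1}/p$ is familiar from the $L^p$
theory of Markov semigroups. The quantity $\arcosh\sqrt{cd}$ is the image
transfer constant of electrical filter theory. Rates of the same form as
$\theta_2$ and $\theta_1$ occur for discrete graphs in \cite{HL} and \cite{St}
respectively. Our densities come from the supersolution construction of
Devyver, Fraas and Pinchover \cite{DFP}; see Davies and Harrell \cite{DH} for
related one-dimensional metrics. The weights of \cite{DFP} are optimal in the
sense of criticality, whereas \eqref{minmax} maximizes the distance itself.
Finally, $\Theta$ is a relative of the Green metric of random walks \cite{BB},
and \eqref{minmax} is analogous to Duffin's identification of extremal length
with effective resistance \cite{Du}.

We note three limitations. Energies in gaps of the essential spectrum, which
\cite{AP} allows, are not treated. For unbounded $V$ we do not claim the $H^1$
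statement in Theorem \ref{t:main}(b). The extremal graphs of Theorem
\ref{t:sharp} have unbounded degrees when $p<2$.

Section \ref{s:basic} contains preliminary facts about solutions, first on one
edge and then on $\Gamma$. The decay estimates are proved in Section
\ref{s:Agmon}. Section \ref{s:case} is devoted to examples, the last of which
proves Theorem \ref{t:sharp}.

\section{Flux, positivity, and other properties of eigensolutions}
\label{s:basic}

Consider an interval $I$ as in Definition \ref{d:theta}. Since $q\ge0$, the
absolute value of any solution is convex. Hence $c,d\ge1$ and $s\ge\ell$, and
the Wronskian identity gives
\begin{equation}\label{wronsk}
cd-1=\cc'(\ell)\,s\ge\ell\int_Iq.
\end{equation}
Every solution $f$ satisfies
\begin{equation}\label{DN}
-s f'(0)=c f(0)-f(\ell),\qquad s f'(\ell)=d f(\ell)-f(0).
\end{equation}
Reversing $I$ therefore exchanges $c$ and $d$ and preserves $s$.

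If $f(\ell)>0>f'(\ell)$, then $f>0>f'$ on all of $I$. By \eqref{DN}, these are
exactly the solutions with $f(0)>0$ and $\lambda:=f(\ell)/f(0)\in(0,1/d)$. For
them the \textbf{flux} $J=-f^{p-1}f'$ satisfies
\begin{equation}\label{ratio}
J(\ell)/J(0)=\Lambda_p(\lambda)\le e^{-p\theta_p(I)}.
\end{equation}
So $e^{-p\theta_p(I)}$ is the supremum of the fraction of flux that crosses $I$.

\begin{lemma}\label{l:theta}
The relations \eqref{thetas} hold, and $\theta_2(I)=\int_I\sqrt q$ if and only
if $q$ is a.e.\ constant. If $cd>1$ and $p>1$, then $\Lambda_p$ has a unique
maximizer $\lambda_p$. It is strictly increasing in $p$ and takes every value
in $(0,1/d)$, and $\lambda_2=\sqrt{c/d}\,e^{-\theta_2(I)}$.
\end{lemma}

\begin{proof}
If $cd=1$, then $q=0$ a.e.\ and $\theta_p=0$ for all $p$. Let $cd>1$. The
function $\Lambda_1$ is decreasing, so $\theta_1=\log c$. In general
\[
\lambda\,(\log\Lambda_p)'(\lambda)
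=p-1-\frac{\lambda(cd-1)}{(1-d\lambda)(c-\lambda)},
\]
and the last fraction increases strictly from $0$ to $\infty$ on $(0,1/d)$.
This proves the assertions about $\lambda_p$ for general $p$. For $p=2$ the
critical point solves $d\lambda^2-2cd\lambda+c=0$. With
$\cosh\theta=\sqrt{cd}$ we find
\begin{equation}\label{lam2}
\lambda_2=\sqrt{c/d}\,e^{-\theta},\qquad
1-d\lambda_2=e^{-\theta}\sinh\theta,\qquad
c-\lambda_2=\sqrt{c/d}\,\sinh\theta,
\end{equation}
so that $\Lambda_2(\lambda_2)=e^{-2\theta}$.

For the solutions in \eqref{ratio},
\[
-J'=(p-1)f^{p-2}f'^2+qf^p\ge2\sqrt{(p-1)q}\;J.
\]
Integration gives the inequality in \eqref{thetas}. If it is an equality for
$p=2$, the solution with $\lambda=\lambda_2$ has $m:=-f'/f=\sqrt q$ a.e. Then
$m'=m^2-q=0$ a.e., so $q$ is constant. Conversely, $q=k^2$ gives
$c=d=\cosh k\ell$.
\end{proof}

We need \eqref{ratio} for arbitrary solutions, and in a truncated form that
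will make all sums over edges finite.

\begin{lemma}\label{l:flux}
Let $\psi''=q\psi$ on $I$, let $p\ge1$ and let $\eta>0$. Where $|\psi|>\eta$,
put
\begin{align*}
J&=-\sgn(\psi)(|\psi|-\eta)^{p-1}\psi',\\
W_\eta&=q(|\psi|-\eta)^p+(p-1)(|\psi|-\eta)^{p-2}\psi'^2,
\end{align*}
and put $J=W_\eta=0$ elsewhere. Then
\begin{align}
J(x)-J(y)&\ge\int_x^yW_\eta&&\text{for }0\le x<y\le\ell,\label{mono}\\
\tau J(\ell)&\le J(0)&&\text{for }1\le\tau\le e^{p\theta_p(I)}.\label{atten}
\end{align}
\end{lemma}

\begin{proof}
By convexity $Z=\{|\psi|\le\eta\}$ is a closed interval, possibly empty. Off
$Z$ the function $J$ is locally absolutely continuous and $-J'\ge W_\eta$.
Moreover $J\ge0$ to the left of $Z$, $J=0$ on $Z$, and $J\le0$ to the right of
$Z$. This proves \eqref{mono}.

If $J(\ell)\le0$, then $\tau J(\ell)\le J(\ell)\le J(0)$. Otherwise we may
assume that $\psi(\ell)>\eta$ and $\psi'(\ell)<0$. Let $f$ be the solution with
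$f(\ell)=\psi(\ell)-\eta$ and $f'(\ell)=\psi'(\ell)$. The solution $\psi-f$ has
Cauchy data $(\eta,0)$ at $\ell$, so it is nonincreasing and at least $\eta$ on
$I$. Hence, by \eqref{ratio},
\[
J(0)\ge-f(0)^{p-1}f'(0)\ge e^{p\theta_p(I)}J(\ell).\qedhere
\]
\end{proof}

The remaining lemmas of this section are standard; we include proofs because
our hypotheses on $\Gamma$ are weak. Every point of $\Gamma$ is an endpoint of
a simple path of length one, so
\begin{equation}\label{sob}
f(x)^2\le2\int_{\dist(x,\cdot)\le1}(f'^2+f^2).
\end{equation}
Let $\chi_n=\min\{1,(n+1-\dist(K,\cdot))_+\}$. These functions have compact
support, and $\chi_nf\to f$ in the form norm for $f\in\D$. By Fatou's lemma it
is therefore enough to test an Agmon density on compactly supported functions.
We shall often use Agmon's identity
\begin{equation}\label{IMS}
Q[Fw]=Q(w,F^2w)+\int F'^2w^2,
\end{equation}
which holds already for the integrands. We extend each exterior eigenfunction
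to $K$ as a continuous, edgewise linear function, chosen positive if $\psi>0$.

\begin{lemma}\label{l:form}
An exterior eigenfunction $\psi$ belongs to $\D$ and tends to zero at infinity.
Moreover $Q(\psi,f)=0$ for all $f\in\D$ that vanish on $K$.
\end{lemma}

\begin{proof}
For compactly supported $f$ the last assertion follows by integration by parts.
Hence $Q(\psi,\chi_n^2\psi)$ does not depend on $n$, and $Q[\chi_n\psi]$ is
bounded by \eqref{IMS}. Since $q$ is bounded below and $\psi\in L^2$, Fatou's
lemma gives $\psi\in\D$. The rest follows from \eqref{sob} and
$\chi_nf\to f$.
\end{proof}

\begin{lemma}\label{l:raise}
If $E<\inf\sigma_{\rm ess}(H)$, then \eqref{pos} holds after enlarging $K$ and
adding a constant to $V$ on $K$.
\end{lemma}

\begin{proof}
Choose $k>0$ with $E+2k^2<\inf\sigma_{\rm ess}(H)$. The spectral projection
$\Pi$ of $H$ for $(-\infty,E+2k^2]$ has finite rank, and
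$Q[f]\ge2k^2\|f\|_2^2-M\|\Pi f\|_2^2$ for some $M>0$. Take $K$ so large that
$2M\|\Pi1_{\Gamma\setminus K}\|^2\le k^2$. Then
$Q[f]+2M\int_Kf^2\ge k^2\|f\|_2^2$.
\end{proof}

Under \eqref{pos}, $(\D,Q)$ is a Hilbert space and
$\|f\|_{H^1}^2\le CQ[f]$. By \eqref{sob} there is for each $x$ a unique
$G_x=G(x,\cdot)\in\D$ with $Q(G_x,f)=f(x)$ for all $f\in\D$. We have
$G(x,y)=Q(G_x,G_y)$ and
\begin{equation}\label{diag}
0<G(x,x)=\sup_{f\ne0}\frac{f(x)^2}{Q[f]}\le C.
\end{equation}

\begin{lemma}\label{l:comp}
Assume \eqref{pos}, and let $A$ be either $K$ or a nonempty finite set. Let
$w\in\D$ satisfy $Q(w,f)=0$ for all $f\in\D$ vanishing on $A$. If $w\ge0$ on
$A$, then $w\ge0$ on $\Gamma$. If $w>0$ on $A$, then $w>0$ on $\Gamma$. In
particular $G>0$.
\end{lemma}

\begin{proof}
The function $f=\min(w,0)$ vanishes on $A$, so $Q[f]=Q(w,f)=0$ and $w\ge0$.
Off $A$, the function $w$ solves \eqref{EVP} with Kirchhoff conditions. At a
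zero outside $A$ its outgoing derivatives are nonnegative and sum to zero, so
they all vanish, and $w=0$ nearby. If $w>0$ on $A$, the zero set is thus open
and closed, hence empty.
\end{proof}

\section{Sharp Agmon estimates}\label{s:Agmon}

We start with the estimates that need only the flux. It is conserved at the
vertices and is reduced by a definite factor on each edge that it crosses.

\begin{proof}[Proof of Theorem \ref{t:main}(a)]
Fix $\eta>0$ and define $J$ and $W_\eta$ on the edges of $\Gamma_0$ as in Lemma
\ref{l:flux}. By Lemma \ref{l:form} they vanish on all but finitely many
edges. Put $g(v)=\exp(p\min\{\rho_p(v),t\})$ at the vertices. For an edge
$e=[0,\ell]$ from $u$ to $v$ let
\[
T_e=g(u)J(0)-g(v)J(\ell).
\]
Since $J$ changes sign with the orientation, $T_e$ does not depend on it. The
outgoing values of $J$ at a vertex outside $K$ sum to zero, and $g=1$ on
$\partial K$. Therefore
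\begin{equation}\label{sumT}
\sum_eT_e\le A_p.
\end{equation}

We claim that
\begin{equation}\label{Te}
T_e\ge e^{pt}\int_{e\cap\{\rho_p\ge t\}}W_\eta .
\end{equation}
Orient $e$ so that $g(u)\le g(v)$. Since $\rho_p(v)\le\rho_p(u)+\theta_p(e)$,
we may take $\tau=g(v)/g(u)$ in \eqref{atten}, and so $T_e\ge0$. Now let $x<y$
be interior points of $e$ at which $\rho_p\ge t$. From
$t\le\rho_p(u)+\theta_p([0,x])$ we get
\[
1\le e^{pt}/g(u)\le e^{p\theta_p([0,x])}.
\]
Thus \eqref{atten}, applied on $[0,x]$, gives $e^{pt}J(x)\le g(u)J(0)$. The
same argument from the other end gives $-e^{pt}J(y)\le-g(v)J(\ell)$. Adding
these and using \eqref{mono}, we obtain $T_e\ge e^{pt}\int_x^yW_\eta$. The
supremum over $x$ and $y$ yields \eqref{Te}.

Combine \eqref{sumT} with \eqref{Te}, let $\eta\to0$, and apply Fatou's lemma.
\end{proof}

The substitution $1/p=(1+\cos\omega)/2$ shows that, for real $h$ and $a\ge0$,
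\begin{equation}\label{opt}
\sup_{p\ge1}\Big(\frac hp+\frac{2\sqrt{p-1}}p\,a\Big)
=\frac h2+\sqrt{\frac{h^2}4+a^2}.
\end{equation}

\begin{proof}[Proof of Corollary \ref{c:ave}]
By H\"older's inequality, \eqref{tail} and \eqref{thetas}, the average is at
most
\[
(A_p/k^2)^{1/p}\exp\Big(-\frac hp-\frac{2\sqrt{p-1}}p\,a\Big).
\]
The first factor is bounded uniformly in $p\ge1$. Now use \eqref{opt}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:path}]
Let $J=-\psi^{p-1}\psi'$ and $m_0=k\tanh(k\ell_{\min}/2)$. We first show that,
on any edge $[0,\ell]$ of $P$,
\begin{equation}\label{last}
m_0\,\psi(x)^p\le2^p\,e^{-p\theta_p([0,x])}J(0).
\end{equation}
Comparison in the Riccati equation with the constant potential $k^2$ gives
\[
-\psi'(x)/\psi(x)\ge k\tanh k(\ell-x),\qquad \cc'(x)/\cc(x)\ge k\tanh kx.
\]
If $x\le\ell/2$, then $m_0\psi(x)^p\le J(x)$, and \eqref{last} follows from
\eqref{ratio}. If $x>\ell/2$, let $c,s,d$ refer to $[0,x]$. We have
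$\psi(0)\ge d\psi(x)$, so \eqref{DN} and \eqref{wronsk} give
\[
J(0)\ge\psi(0)^p\,\frac{c-1/d}{s}\ge d^{p-1}\cc'(x)\psi(x)^p.
\]
Also $e^{-p\theta_p([0,x])}\ge\Lambda_p(1/(2d))\ge2^{-p}d^{1-p}/\cc(x)$. The
product of these two inequalities proves \eqref{last}.

At a vertex $v$ of $P$ the flux is multiplied by $\gamma_v$. Let $x_0$ be the
initial vertex of $P$. Using \eqref{ratio} on the complete edges of $P_x$ and
\eqref{last} on the final piece, we obtain
\[
\psi(x)\le2\psi(x_0)\Big(\frac{|\psi'(x_0)|}{m_0\psi(x_0)}\Big)^{1/p}
e^{-h/p-\theta_p(P_x)}.
\]
The prefactor is bounded uniformly in $p\ge1$. The second inequality in
\eqref{path} follows from \eqref{thetas} and \eqref{opt}.
\end{proof}

We turn to Agmon densities. The next lemma is the construction of \cite{DFP},
with the source terms retained. We shall apply it to pairs of functions that
are not supersolutions but whose source terms cancel.

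\begin{lemma}\label{l:DFP}
Let $w_\pm>0$ be continuous and locally in $H^1$, and let
$\phi=\frac12\log(w_+/w_-)$. For compactly supported $f\in\D$,
\begin{equation}\label{DFP}
Q[f]\ge\int\phi'^2f^2+\tfrac12Q(w_+,f^2/w_+)+\tfrac12Q(w_-,f^2/w_-).
\end{equation}
The same holds on an interval $I=[0,\ell]$ for the form
\[
Q_I[f]=\int_I(f'^2+qf^2)+\alpha_0f(0)^2+\alpha_1f(\ell)^2 .
\]
\end{lemma}

\begin{proof}
With $b_\pm=w_\pm'/w_\pm$, either form satisfies
$Q[f]-Q(w_\pm,f^2/w_\pm)=\int(f'-b_\pm f)^2$. The mean of the two integrands is
$\big(f'-\frac12(b_++b_-)f\big)^2+\phi'^2f^2$.
\end{proof}

We also need the usual Agmon estimate. Let $\psi$ be an exterior eigenfunction.
Suppose that $\phi$ is bounded, continuous, locally in $H^1$ and zero on $K$,
and that $\phi'\psi\in L^2$. Then $e^\phi\psi$ and $e^{2\phi}\psi$ belong to
$\D$, and \eqref{IMS} and Lemma \ref{l:form} give
\begin{equation}\label{ag}
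Q[e^\phi\psi]=Q[\psi]+\int\phi'^2e^{2\phi}\psi^2 .
\end{equation}

\begin{lemma}\label{l:agmon}
Assume \eqref{pos}. Let $\kappa$ be an Agmon density, let
$\phi=D_\kappa(K,\cdot)$, and let $\psi$ be an exterior eigenfunction. Then
$e^{(1-\epsilon)\phi}\psi\in H^1$ for $0<\epsilon<1$. If
$(\kappa^2+\delta)^{1/2}$ is an Agmon density for some $\delta>0$, then
$e^\phi\psi\in L^2$.
\end{lemma}

\begin{proof}
We have $\kappa\in L^2_{\rm loc}$, $|\phi'|\le\kappa$ and $\kappa\psi\in L^2$.
Put $\phi_n=\min(\phi,n)$. Applying \eqref{ag} to $(1-\epsilon)\phi_n$ gives
\[
\big(1-(1-\epsilon)^2\big)\,Q[e^{(1-\epsilon)\phi_n}\psi]\le Q[\psi].
\]
Under the second hypothesis, applying it to $\phi_n$ gives
$\delta\|e^{\phi_n}\psi\|_2^2\le Q[\psi]$. Let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exact}]
(a) We may assume that $x\ne y$. Put $a=\sqrt{G(x,x)}$ and $b=\sqrt{G(y,y)}$.
Since $G_x$ and $G_y$ are linearly independent, $0<G(x,y)<ab$. Hence
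$0<\Theta<\infty$, and $G(x,y)=ab/\cosh\Theta$. Let $T=\tanh\Theta$ and
\[
w_-=e^\Theta G_x/a-G_y/b,\qquad w_+=e^\Theta G_y/b-G_x/a.
\]
Then
\[
w_-(x)=e^\Theta Ta,\quad w_-(y)=Tb,\qquad
w_+(x)=Ta,\quad w_+(y)=e^\Theta Tb.
\]
Lemma \ref{l:comp} with $A=\{x,y\}$ shows that $w_\pm>0$ on $\Gamma$. Moreover
\[
Q(w_-,f^2/w_-)=\frac{f(x)^2}{Ta^2}-\frac{f(y)^2}{Tb^2}=-Q(w_+,f^2/w_+).
\]
By Lemma \ref{l:DFP}, $\kappa=|\phi'|$ is an Agmon density, where
$\phi=\frac12\log(w_+/w_-)$. It satisfies
$D_\kappa(x,y)\ge\phi(y)-\phi(x)=\Theta$.

Conversely, let $\kappa$ be any Agmon density. Put $R=D_\kappa(x,y)$ and
$F=\exp\min\{D_\kappa(x,\cdot),R\}$. Then $F$ is bounded, $|F'|\le\kappa F$ and
$\kappa w_-\in L^2$, so $Fw_-$ and $F^2w_-$ lie in $\D$. By \eqref{IMS},
\[
0\le Q[Fw_-]-\int F'^2w_-^2=Q(w_-,F^2w_-)=T\,(e^{2\Theta}-e^{2R}).
\]
Thus $R\le\Theta$.

(b) The diagonal is bounded by \eqref{diag}. Choose $C$ so that
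$|\psi|\le CG_0$ on $K$. Lemmas \ref{l:form} and \ref{l:comp}, applied to
$CG_0\pm\psi$, extend this inequality to $\Gamma$. If $\psi>0$, the same
argument gives $G_0\le C'\psi$. It remains to note that
\[
G_0(x)=\frac{\sqrt{G(0,0)G(x,x)}}{\cosh\Theta(0,x)}.
\]

(c) Inserting tent functions in \eqref{diag} shows that $G(v,v)$ is bounded
away from zero on the vertices. Enumerate the vertices of $\Gamma$ as
$v_1,v_2,\dots$. The hypothesis, applied to $\psi=G_0$, gives
\[
M:=\sum_je^{2r(v_j)}\frac{G(0,v_j)^2}{G(v_j,v_j)}<\infty.
\]
Define
\[
w_n=\sum_{j\le n}e^{2r(v_j)}\frac{G(0,v_j)}{G(v_j,v_j)}\,G_{v_j},\qquad
\phi_n=\tfrac12\log(w_n/G_0).
\]
The sequence $\phi_n$ is increasing, $\phi_n(v_j)\ge r(v_j)$ for $j\le n$, and
$\phi_n(0)\le C:=\frac12\log(M/G(0,0))$. For the pair $w_+=w_n$, $w_-=G_0$ both
source terms in \eqref{DFP} are nonnegative. Hence
$\int\phi_n'^2f^2\le Q[f]$ for compactly supported $f$.

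It follows that $\phi_n$ is bounded in $H^1$ on each finite connected subgraph
containing $0$. It therefore converges, pointwise and weakly in
$H^1_{\rm loc}$, to a function $\phi$. By weak lower semicontinuity
$\kappa=|\phi'|$ is an Agmon density, and
\[
D_\kappa(0,v)\ge\phi(v)-\phi(0)\ge r(v)-C.
\]

For the converse, note that $D_\kappa(0,\cdot)-D_\kappa(K,\cdot)$ is bounded.
The lower bound on the edge lengths gives $\sum_vf(v)^2\le C\|f\|_{H^1}^2$, and
we conclude by Lemma \ref{l:agmon}.
\end{proof}

On a single edge the same construction is explicit.

\begin{lemma}\label{l:edge}
Let $q\ge0$ on $I=[0,\ell]$ with $cd>1$, and let $\alpha_0,\alpha_1\ge0$. There
is a continuous $\kappa>0$ on $I$ such that $Q_I[f]\ge\int_I\kappa^2f^2$ for all
$f\in H^1(I)$, and
\[
\int_I\kappa=\theta:=\arcosh\sqrt{(c+\alpha_0s)(d+\alpha_1s)}.
\]
If $\alpha_0=\alpha_1=0$, then in addition
\begin{equation}\label{partial}
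\theta_2([0,x])\le\int_0^x\kappa+\tfrac12\log2\qquad(0<x\le\ell),
\end{equation}
and likewise from the other end of $I$.
\end{lemma}

\begin{proof}
Write $\hat c=c+\alpha_0s$ and $\hat d=d+\alpha_1s$. By \eqref{DN}, a positive
solution $w$ satisfies
\[
s\,Q_I(w,f^2/w)=\Big(\hat c-\frac{w(\ell)}{w(0)}\Big)f(0)^2
+\Big(\hat d-\frac{w(0)}{w(\ell)}\Big)f(\ell)^2.
\]
Let $w_\pm$ be the solutions with $w_\pm(0)=1$ and
$w_\pm(\ell)=(\hat c/\hat d)^{1/2}e^{\pm\theta}$. They are positive because
$q\ge0$. Since $\cosh\theta=(\hat c\hat d)^{1/2}$, the two source terms in
\eqref{DFP} cancel. The function $\phi=\frac12\log(w_+/w_-)$ goes from $0$ to
$\theta$, and $\phi'>0$ because the Wronskian is constant. We take
$\kappa=\phi'$.

Now let $\alpha_0=\alpha_1=0$. By \eqref{DN} we have $w_\pm'(0)=\pm m$ with
$m>0$, and $w_-'(\ell)<0$. By convexity $w_-'<0<w_+'$ on $I$. Also
$\cc=(w_++w_-)/2$ and $\sn=(w_+-w_-)/(2m)$, and the Wronskian
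$w_-w_+'-w_+w_-'$ equals $2m$. Therefore
\[
\cosh2\theta_2([0,x])=2\cc\sn'-1=(\cc\sn)'
=\frac{w_+w_+'-w_-w_-'}{w_-w_+'-w_+w_-'}.
\]
The last quotient is the mean of $e^{2\phi(x)}$ and $e^{-2\phi(x)}$ with the
positive weights $w_-w_+'$ and $-w_+w_-'$. It is thus at most $e^{2\phi(x)}$,
which proves \eqref{partial}. Reversing $I$ only exchanges and rescales
$w_\pm$, so it produces the same $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(b)]
Change $V$ on $K$ so that $q\ge k^2$ everywhere; then \eqref{pos} holds. Let
$\kappa=0$ on $K$, and define $\kappa$ on each edge of $\Gamma_0$ by Lemma
\ref{l:edge} with $\alpha_0=\alpha_1=0$. Summation over the edges shows that
$\kappa$ is an Agmon density. Each complete edge has $\kappa$-length
$\theta_2(e)$, so \eqref{partial} and \eqref{minmax} give
\[
\rho_2(x;E)\le D_\kappa(0,x)+\tfrac12\log2\le\Theta(0,x)+\tfrac12\log2.
\]
The $L^\infty$ bound now follows from Theorem \ref{t:exact}(b).

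Repeat the construction of $\kappa$ with $q-\delta$ in place of $q$. Then
$(\kappa^2+\delta)^{1/2}$ is an Agmon density for $Q$, and
$\rho:=\rho_2(\cdot\,;E+\delta)\le D_\kappa(K,\cdot)+\frac12\log2$. Lemma
\ref{l:agmon} gives $e^\rho\psi\in L^2$.

Finally, suppose that $0<k_1^2\le q-\delta\le k_2^2$. Let $\cc$, $\sn$ and
$\theta(x)=\theta_2([0,x])$ refer to the potential $q-\delta$ on an edge.
Differentiating $\cosh2\theta=(\cc\sn)'$ and using
$\sinh2\theta=2(\cc\sn\cc'\sn')^{1/2}$, we find
\[
\theta'=\frac12\Big(\mu+\frac{q-\delta}{\mu}\Big),\qquad
\mu=\Big(\frac{\cc'}{\cc}\cdot\frac{\sn'}{\sn}\Big)^{1/2}.
\]
By Riccati comparison, $\cc'/\cc$ lies between the two values $k_i\tanh k_ix$,
and $\sn'/\sn$ lies between the two values $k_i\coth k_ix$. So
$k_1\le\mu\le k_2$, and $\rho$, extended by zero to $K$, is Lipschitz on
$\Gamma$. With $\phi=\min(\rho,n)$ the right side of \eqref{ag} is then bounded
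in $n$, and therefore $e^\rho\psi\in H^1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:tree}]
Again we may assume that $q\ge k^2$ on $\Gamma$. Fix $x$, and let $P$ be the
path from $K$ to $x$. From each vertex $v\notin K$ of $P$ there issue
$\deg v-2$ rays of infinite length, and all these rays can be chosen to share
no edge with $P$ or with one another. Since $f'^2+qf^2\ge-k(f^2)'$, each ray
from $v$ contributes at least $kf(v)^2$ to $Q[f]$.

The rays from $v$ thus contribute at least $2\alpha_vf(v)^2$. We assign
$\alpha_vf(v)^2$ to each of the at most two edges of $P$ at $v$. Lemma
\ref{l:edge} then provides an Agmon density supported on $P$ with
$D_\kappa(0,x)=\sum_{e\in P}\hat\theta(e)$. By \eqref{minmax} this sum is at
most $\Theta(0,x)$, and Theorem \ref{t:exact}(b) applies.
\end{proof}

\section{Case studies}\label{s:case}

\subsection{Narrow barriers}\label{s:barrier}
Let all edges have length one, and let $M\ge2$. On each edge let $q=1+M^2$ on
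an interval of length $1/M$, and let $q=1$ elsewhere. The action of an edge is
at most $2$. Test functions supported between the barriers show that
$0<\inf\sigma_{\rm ess}(H)-E\le1+16\pi^2$. On the other hand, \eqref{wronsk}
gives $\sinh^2\theta_2(e)\ge1+M$.

However the edges are connected, the rate in Theorem \ref{t:main} is therefore
at least $\frac12\log(4M)$ per edge. It tends to infinity with $M$, while the
action and the distance to the essential spectrum stay bounded.

\subsection{The regular tree}\label{s:regtree}
Let every edge have length $\ell$ and split into $b\ge2$ edges, and let
$q=k^2$, so that $c=d=\cosh k\ell$. By \eqref{DN}, a radial solution with the
value $\lambda^n$ at generation $n$ satisfies the Kirchhoff conditions when
\[
1-c\lambda=b\lambda(c-\lambda).
\]
This equation has a root $\lambda\in(0,1/c)$, for which
$\Lambda_p(\lambda)=b\lambda^p$ for all $p$. In particular $b\lambda^2<1$, so
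the solution is in $L^2$.

By Lemma \ref{l:theta}, $\lambda=\lambda_p$ for some $p>1$. For this $p$,
\[
b^{-1/p}e^{-\theta_p(e)}=\lambda .
\]
Since $\gamma_v=1/b$, the first bound in \eqref{path} is exact up to a
constant. As $b\to\infty$ we have $\lambda\sim1/(b\cosh k\ell)$, whereas
\cite[Theorem 1.2]{HM1} gives at best the factor $b^{-1/2}e^{-k\ell}$ per
generation.

\subsection{The millipede}
This is a variant of an example in \cite{HM1}. Attach $m$ half-lines to
$[0,\infty)$ at each positive multiple of $\ell$, and let $q=k^2$ everywhere.
An $L^2$ solution is a multiple of $e^{-kx}$ on each leg. Along the body its
derivative therefore jumps by $mk\psi(v)$ at a vertex $v$. The transfer matrix
of one period has determinant one and half-trace
\[
\cosh k\ell+\frac m2\sinh k\ell=\cosh\hat\theta(e).
\]
So the rate in Corollary \ref{c:tree} is attained for all $m$, $k$ and $\ell$.

\subsection{The necklace}
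We finish with the graphs of Theorem \ref{t:sharp}. The numbers $N_n$ will be
chosen so that the solution transmits almost the largest possible fraction of
its flux across every edge.

\begin{proof}[Proof of Theorem \ref{t:sharp}]
Let $I_n=I$ for even $n$ and $I_n=\bar I$ for odd $n$. Denote the quantities of
Definition \ref{d:theta} for $I_n$ by $c_n,d_n,\Lambda_{p,n}$. Then
$c_n=d_{n-1}$ and $c_nd_n>1$, and $s$ does not depend on $n$. For any choice of
the $N_n$,
\[
\rho_p(v_n)=t_n:=\sum_{j<n}\theta_p(I_j),
\]
and $\rho_p\ge t_n$ on the edges from $v_n$ to $v_{n+1}$.

\emph{Step 1. Target ratios.} If $p>1$, let $\mu_n$ be the maximizer of
$\Lambda_{p,n}$. If $p=1$, let $\mu_n=2^{-n-1}/d_n$, so that
$\Lambda_{1,n}(\mu_n)\ge(1-2^{-n-1})/c_n$. In both cases
$\prod_{j<n}\Lambda_{p,j}(\mu_j)\ge C^{-1}e^{-pt_n}$. Put
\[
r_n=\frac{1/\mu_{n-1}-d_{n-1}}{c_n-\mu_n},\qquad R_n=r_1\cdots r_n,\qquad
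\beta_n(\lambda)=\frac{1-d_n\lambda}{\lambda(c_n-\lambda)}.
\]
Then $\Lambda_{p,n}(\lambda)=\lambda^p\beta_n(\lambda)$ and
\begin{equation}\label{Rn}
R_n=\frac{c_0-\mu_0}{c_n-\mu_n}\prod_{j<n}\beta_j(\mu_j).
\end{equation}
The first factor is bounded away from zero, so
\begin{equation}\label{low}
R_n\,(\mu_0\cdots\mu_{n-1})^p\ge C^{-1}e^{-pt_n}.
\end{equation}

\emph{Step 2. Multiplicities.} We find positive integers $N_n$ with
\begin{equation}\label{Nn}
N_n\le r_nN_{n-1},\qquad N_n\ge R_n .
\end{equation}
If $p=2$, then \eqref{lam2} gives $r_n=1$, and we take $N_n=1$.

If $p<2$, we first check that $\sum_{n\ge1}1/R_n<\infty$. For $p=1$ this
follows from $r_n\ge2^n-1$. For $1<p<2$, let $\nu_n$ be the maximizer of
$\Lambda_{2,n}$. We have $\mu_n^p\beta_n(\mu_n)\ge\nu_n^p\beta_n(\nu_n)$, and
$\mu_n<\nu_n$ by Lemma \ref{l:theta}. Hence
\[
\beta_n(\mu_n)>\beta_n(\nu_n)=d_n/c_n .
\]
The sequence $\beta_n(\mu_n)$ has period two, and the product of two
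consecutive terms exceeds one. By \eqref{Rn}, $R_n$ grows exponentially.

Now take an integer $N_0\ge1+\sum_{n\ge1}1/R_n$ and put
$N_n=\lfloor r_nN_{n-1}\rfloor$. Then $N_n/R_n\ge N_{n-1}/R_{n-1}-1/R_n$, with
$R_0=1$, and \eqref{Nn} follows.

\emph{Step 3. The eigenfunction.} We look for a solution with
$\psi(v_n)=z_0\cdots z_{n-1}$. By \eqref{DN}, the Kirchhoff condition at $v_n$
reads
\begin{equation}\label{rec}
\frac1{z_{n-1}}=d_{n-1}+\frac{N_n}{N_{n-1}}\,(c_n-z_n).
\end{equation}
If $z_n\in[\mu_n,1/d_n]$, then \eqref{Nn} shows that \eqref{rec} defines
$z_{n-1}\in[\mu_{n-1},1/d_{n-1}]$. Iterate backwards from $z_L=\mu_L$ and let
$L\to\infty$ along a diagonal subsequence. This gives a solution of \eqref{rec}
with $z_n\in[\mu_n,1/d_n]$ for all $n$.

The corresponding function $\psi$ is positive and nonincreasing on every edge.
Integration by parts bounds $\int(\psi'^2+q\psi^2)$ over the first $n$
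generations by $N_0\psi(v_0)|\psi'(v_0)|$. Since $q\ge k^2$, we get
$\psi\in L^2$.

On an edge from $v_n$ to $v_{n+1}$, the function $\psi/\psi(v_n)$ dominates the
solution with boundary values $1$ and $0$. By \eqref{Nn} and \eqref{low},
\[
\int_{\{\rho_p\ge t_n\}}\psi^p\ge C^{-1}N_n\psi(v_n)^p\ge C'^{-1}e^{-pt_n}.
\]
The $t_n$ tend to infinity with bounded increments, so the estimate holds for
all $t\ge0$. For $p=2$ we have $R_n=1$, and \eqref{low} also gives
$\psi(v_n)\ge C^{-1}e^{-t_n}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agm}
S. Agmon, Lectures on exponential decay of solutions of second-order elliptic
equations, Mathematical Notes \textbf{29}, Princeton Univ. Press, 1982.

\bibitem{AP}
S. Akduman and A. Pankov, \emph{Exponential estimates for quantum graphs},
Electron. J. Differential Equations \textbf{2018}, No. 162, 1--12.

\bibitem{BeKu}
G. Berkolaiko and P. Kuchment, Introduction to quantum graphs, Math. Surveys
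Monogr. \textbf{186}, Amer. Math. Soc., 2013.

\bibitem{BB}
S. Blach\`ere and S. Brofferio, \emph{Internal diffusion limited aggregation on
discrete groups having exponential growth}, Probab. Theory Related Fields
\textbf{137} (2007) 323--343.

\bibitem{DH}
E.~B. Davies and E.~M. Harrell II, \emph{Conformally flat Riemannian metrics,
Schr\"odinger operators, and semiclassical approximation}, J. Differential
Equations \textbf{66} (1987) 165--188.

\bibitem{DFP}
B. Devyver, M. Fraas and Y. Pinchover, \emph{Optimal Hardy weight for
second-order elliptic operator: an answer to a problem of Agmon}, J. Funct.
Anal. \textbf{266} (2014) 4422--4489.

\bibitem{Du}
R.~J. Duffin, \emph{The extremal length of a network}, J. Math. Anal. Appl.
\textbf{5} (1962) 200--215.

\bibitem{HM1}
E.~M. Harrell II and A.~V. Maltsev, \emph{On Agmon metrics and exponential
localization for quantum graphs}, Comm. Math. Phys. \textbf{359} (2018)
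429--448. Our references are to the preprint arXiv:1508.06922.

\bibitem{HM2}
E.~M. Harrell II and A.~V. Maltsev, \emph{Localization and landscape functions
on quantum graphs}, Trans. Amer. Math. Soc. \textbf{373} (2020) 1701--1729.
arXiv:1803.01186.

\bibitem{HL}
B. Hua and Z. Lu, \emph{Graphs with positive spectrum}, arXiv:2005.07985.

\bibitem{KP}
M. Keller and F. Pogorzelski, \emph{Agmon estimates for Schr\"odinger operators
on graphs}, arXiv:2104.04737.

\bibitem{St}
S. Steinerberger, \emph{An Agmon estimate for Schr\"odinger operators on
graphs}, Lett. Math. Phys. \textbf{113} (2023), Paper No. 12.

\end{thebibliography}
\end{document}
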